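# Minimal Unitarity Cuts for Higher-Point CFT Correlators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many unitarity cuts are needed to reconstruct an $n$-point function of a conformal field theory in $d\ge3$. The known momentum-space dispersion formula uses $2^{n-2}-2$ cuts. We show that $n-2$ cuts, all in two-operator channels, fix the correlator up to low-spin terms, and that no set of $n-3$ cuts does. The proof uses only causality, positivity of the spectrum and temperedness. Its main ingredient is a dispersion relation that computes a cut from cuts with fewer operators on one side. When no subtractions are needed, iterating this relation gives an explicit reconstruction formula. At five points we classify all sufficient sets of cuts: they are the sets whose removal from the Petersen graph leaves a forest. We check the new dispersion relation on the AdS pentagon.

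## 1 Introduction

Unitarity methods have two parts. Cutting rules compute discontinuities from simpler objects, and a dispersion relation rebuilds the observable from them. For CFT four-point functions both parts are well understood. The Lorentzian inversion formula [1] and the conformal dispersion relation [2, 3] recover the correlator, up to low spins, from two of its three double-commutators. In momentum space these double-commutators are ordinary discontinuities [4], and Meltzer and Sivaramakrishnan showed how to compute them by cutting Witten diagrams [5].

The cutting rules of [5] apply at any multiplicity, but an $n$-point function has $2^{n-1}-n-1$ channels in which it can be cut. Section 4.3 of that work asks for the minimal set of such data that determines a five-point or higher-point function. To our knowledge, the best general result is Meltzer's $n$-point dispersion formula [6]. It holds up to subtractions, under assumptions on the high-energy behavior, and sums over the channels that separate two chosen operators. There are $2^{n-2}-2$ of these.

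In this paper we show that the minimal number is $n-2$. The reason is that the cuts are not independent. A cut obeys its own dispersion relation, in a variable that boosts all but one of the operators on one side. The discontinuities in this variable are again cuts of the original correlator, with fewer operators on that side. The process ends when two operators remain.

Several of our tools are classical. Generalized retarded products and their discontinuities come from [7, 8], and analyticity in a complex boost is familiar from [9]. Multi-variable asymptotic dispersion relations for scattering amplitudes were developed by Stapp and White [10]. Iterated dispersion integrals have also been used to rebuild individual Feynman graphs [11] and cosmological diagrams [12]. The new results here are the reduction to $n-2$ channels, the matching lower bound and the five-point classification.

### Summary of results

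We study $n\ge4$ scalar operators in $d\ge3$, with the mostly-plus metric and $\phi(k)=\int d^dx\,e^{ik\cdot x}\phi(x)$. The closed lightcones are $V_\pm$. For $I\subseteq[n]=\{1,\dots,n\}$ we write
$$k_I=\sum_{i\in I}k_i,\qquad T(I)=T\Big[\prod_{i\in I}\phi_i\Big],$$
and we abbreviate $\{i\}\cup X$ to $iX$. A *word* is a correlator
$$\langle T(I_1)\cdots T(I_r)\rangle,\qquad I_1\sqcup\dots\sqcup I_r=[n],\tag{1.1}$$
and its *tails* are the sets $I_l\cup\dots\cup I_r$ with $l\ge2$. As in [5, 6], we assume that time-ordered products exist. We use three properties:

1. **Temperedness.** Each word is a translation-invariant tempered distribution.
2. **Positive spectrum.** A word vanishes unless the momentum of every tail lies in $V_+$.
3. **Causality.** Inside any word, $T(J\cup J')=T(J)T(J')$ when no point of $J$ lies in the closed past cone of a point of $J'$.

We call a family of words with these properties a *system*. The conditions are linear. They therefore apply to an exact correlator, to each order in $1/N$, and to the difference of two correlators.

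Let $F$ be $\langle T([n])\rangle$ at *totally spacelike* momenta, where every proper partial sum $k_J$ is spacelike. A *channel* is a splitting $I|I^c$ with at least two operators on each side, and we label it by either side. Let $\mathcal K_I$ be the region where all proper partial sums other than $k_I$ and $k_{I^c}$ are spacelike. The *cut* in this channel is
$$\langle\overline T(I^c)\,T(I)\rangle\quad\text{and}\quad\langle\overline T(I)\,T(I^c)\rangle\qquad\text{on }\mathcal K_I.\tag{1.2}$$
These are the quantities computed by the rules of [5]. They correspond to the two directions of energy flow, and as at four points we count them as one cut.

Cuts cannot fix everything. Contact diagrams have no cuts, and at four points the $t$- and $u$-channel cuts miss every $s$-channel exchange diagram. To describe this freedom, in Section 2.3 we define a differential operator $\mathcal P_X$, the *spin filter*. It removes finitely many spins in the channel $X$ and multiplies each remaining partial wave by a nonzero factor. A *low-spin term* is a function annihilated by a finite product of filters.

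We call a set of channels *sufficient* if, for any two systems with the same cuts in those channels, the two functions $F$ differ by a low-spin term. Our results are as follows.

1. **The $n-2$ channels**
$$\{1,3\},\ \{1,4\},\ \dots,\ \{1,n\}\tag{1.3}$$
**are sufficient.** No assumption on Regge behavior is needed. If the correlator decays in the relevant Regge limits, it is given exactly by (3.12).
2. **No set of fewer than $n-2$ channels is sufficient**, even if multi-operator channels are allowed. The counterexamples are correlators of unitary generalized free CFTs.
3. **At five points, a set of channels is sufficient if and only if deleting it from the Petersen graph leaves a forest.** The vertices of this graph are the ten pairs $\{i,j\}$, and disjoint pairs are adjacent. The sufficient sets of size three are exactly the twenty relabelings of (1.3).

| $n$ | 4 | 5 | 6 | 7 | 10 |
|---|---|---|---|---|---|
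| all channels | 3 | 10 | 25 | 56 | 501 |
| channels separating two operators [6] | 2 | 6 | 14 | 30 | 254 |
| minimum | 2 | 3 | 4 | 5 | 8 |

### Outline

In Section 2 we relate cuts to causal products and define the filters. In Section 3 we derive the dispersion relation for cuts and prove the first result. Section 4 proves the second and third. In Section 5 we check the dispersion relation on a Witten diagram, and Section 6 discusses open problems. Three technical arguments are given in the appendices.

## 2 Unitarity Conditions at Higher Points

### 2.1 Causal Products

The CFT optical theorem can be solved for the anti-time-ordered product:
$$T^{-1}(I)\equiv(-1)^{|I|}\,\overline T(I)=\sum_{I_1\sqcup\dots\sqcup I_r=I}(-1)^r\,T(I_1)\cdots T(I_r).\tag{2.1}$$
Here the $I_l$ are nonempty, and $T(\emptyset)=T^{-1}(\emptyset)=1$.

Choose real weights $s_i$, $i\in I$, with $s_I=0$ and $s_J\ne0$ for every proper nonempty $J\subset I$. The generalized retarded product [7, 8] is
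$$R_s(I)=\sum_{\substack{I_1\sqcup\dots\sqcup I_r=I\\ s_J>0\text{ for every tail }J}}(-1)^{r-1}\,T(I_1)\cdots T(I_r).\tag{2.2}$$
If $s_m$ is the only positive weight, or the only negative weight, we obtain the ordinary retarded and advanced products
$$R(m;Z)=\sum_{Y\subseteq Z}T^{-1}(Z\setminus Y)\,T(mY),\qquad A(m;Z)=\sum_{Y\subseteq Z}T(mY)\,T^{-1}(Z\setminus Y).\tag{2.3}$$
For example, $R(1;2)$ is the retarded commutator. Let $\mathcal L(I)$ be the span of all the $R_s(I)$. We need three standard facts, whose proofs we recall in Appendix A.

* **(a)** Inside any correlator, the support of $R_s(I)$ in the relative positions lies in a closed convex cone containing no line. For $R(m;Z)$ and $A(m;Z)$ the cones are $x_a-x_m\in V_-$ and $x_a-x_m\in V_+$ respectively, for all $a\in Z$.
* **(b)** For disjoint $J$ and $J'$, we have $[\mathcal L(J),\mathcal L(J')]\subseteq\mathcal L(J\cup J')$.
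* **(c)** $T(I)$ is a sum of products of elements of the spaces $\mathcal L(J)$, with $J\subseteq I$.

A tempered distribution supported in a cone as in (a) has a Fourier transform that is the boundary value of a function holomorphic in a tube. The edge-of-the-wedge theorem then gives a uniqueness principle [13]:

* **(U)** If such a Fourier transform vanishes on a nonempty open set, it vanishes everywhere.

We will also use the reflection
$$\langle T(I_1)\cdots T(I_r)\rangle(k)\ \longmapsto\ \langle T(I_r)\cdots T(I_1)\rangle(-k).\tag{2.4}$$
It preserves all three properties of a system and exchanges bras with kets.

### 2.2 From Cuts to Commutators

On $\mathcal K_I$, a word vanishes if it has any tail other than $I$ or $I^c$. Hence, for all weights,
$$(-1)^{|I^c|+1}\langle\overline T(I^c)T(I)\rangle=\langle T(I^c)T(I)\rangle=\langle R_{s'}(I^c)R_s(I)\rangle\qquad\text{on }\mathcal K_I.\tag{2.5}$$
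At four points this is the relation between the cut and the causal double-commutator.

The restriction to $\mathcal K_I$ loses no information. Let $P=k_I$ range over a bounded set, and put
$$k_j=\frac{P}{|I|}+\rho v_j\quad(j\in I),\qquad k_j=-\frac{P}{|I^c|}+\rho v_j\quad(j\in I^c),$$
where the $v_j$ are generic spatial vectors with $v_I=v_{I^c}=0$. For large $\rho$, an open neighborhood of these relative momenta lies in $\mathcal K_I$ for all such $P$. After smearing over $P$, we can apply (a) and (U) to the right-hand side of (2.5). We find that, if the cut in the channel $I$ vanishes, then
$$\langle L'L\rangle=\langle LL'\rangle=0\quad\text{at all momenta, for all }L\in\mathcal L(I),\ L'\in\mathcal L(I^c).\tag{2.6}$$
By linearity, the cut determines all these correlators.

Similarly, $F=\langle R_s([n])\rangle$ at totally spacelike momenta. So $F$, on any nonempty open subset of that region, determines every $\langle R_s([n])\rangle$. It then determines $\langle T([n])\rangle$ wherever no proper partial sum vanishes. Indeed, near such a point we can choose $s_i$ close to $-k_i^0$, and the spectrum condition removes every term of (2.2) with $r>1$.

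### 2.3 Spin Filters

For a side $X$ of a channel, define
$$M_X^{\mu\nu}=\sum_{a\in X}\Big(k_a^\mu\frac{\partial}{\partial k_{a\nu}}-k_a^\nu\frac{\partial}{\partial k_{a\mu}}\Big),\qquad W_X^{\mu\nu\rho}=k_X^\mu M_X^{\nu\rho}+\text{cyclic}.\tag{2.7}$$
The Pauli–Lubanski operators $W_X$ commute with $k_X$. They rotate and boost the cluster $X$ at fixed total momentum.

For $k_X^2\neq0$, the operator $\mathcal J_X=-\frac16W_X^{\mu\nu\rho}W_{X\,\mu\nu\rho}$ is $k_X^2$ times the quadratic Casimir of the little group. On a tensor representation with highest weight $(\ell_1,\ell_2,\dots)$, that Casimir is the non-negative integer $\sum_i\ell_i(\ell_i+d-1-2i)$. The filter is
$$\mathcal P_X=\prod_{c=0}^{c_{\max}}\big(\mathcal J_X-c\,k_X^2\big),\tag{2.8}$$
where the finite integer $c_{\max}$ may differ between occurrences. Working modulo terms killed by a polynomial in a Casimir is familiar from the lightcone bootstrap [14].

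In both position and momentum space, $\mathcal P_X$ is a differential operator with polynomial coefficients, and it commutes with translations. Applying it to every word therefore maps a system to a system. A cut that vanishes before filtering still vanishes afterwards.

## 3 Dispersion Relations for Cuts

### 3.1 Cluster Boosts

Fix a cluster $X$ with $k_X$ spacelike. Choose $m\in X$ and set $X'=X\setminus\{m\}$. As variables we use the $k_a$ with $a\in X'$, together with a collective variable $y$ consisting of $k_X$ and the momenta outside $X$. The $k_a$ are then conjugate to $\xi_a=x_a-x_m$.

Choose orthonormal vectors $u$ and $e$ orthogonal to $k_X$, with $u$ future timelike and $e$ spacelike. They may depend smoothly on $y$, and their existence requires $d\ge3$. With $n_\pm=u\pm e$, define the boost $\Phi_X^\lambda$ by
$$k_a(\lambda)=\lambda\,k_a^+n_+-\lambda^{-1}k_a^-n_-+k_a^\perp,\qquad a\in X,\tag{3.1}$$
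where $\lambda=1$ gives the original momenta. The boost leaves $y$ fixed.

The *wedge region* is defined by $k_a^\pm>0$ for all $a\in X'$. In this region $k_J^+k_J^->0$ for every proper nonempty $J\subset X$, because $k_X^\pm=0$. Every nonempty subset of $X$ therefore carries spacelike momentum, for all real $\lambda\ne0$.

For a distribution $g$, let $g(\lambda)$ denote $g\circ\Phi_X^\lambda$ smeared with a test function $f$ of compact support in the wedge region. This is smooth for real $\lambda\ne0$, and temperedness gives
$$|g(\lambda)|\le C\big(|\lambda|+|\lambda|^{-1}\big)^N.\tag{3.2}$$
The integer $N$ depends only on the order of $g$ as a tempered distribution, and not on $f$, $u$ or $e$.

Now let $g_+$ be supported in $\xi_a\in V_-$, and $g_-$ in $\xi_a\in V_+$, for all $a\in X'$. We claim that $g_\pm(\lambda)$ extends holomorphically to $\pm\operatorname{Im}\lambda>0$, with a bound of the form (3.2).

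To see this, note that $g_+(\lambda)$ is the position-space distribution applied to the Fourier transform of $f$, with arguments
$$z_a^+=\lambda\,n_+\cdot\xi_a,\qquad z_a^-=-\lambda^{-1}\,n_-\cdot\xi_a$$
conjugate to $k_a^\pm$. Since $f$ is supported in $k_a^\pm>0$, its transform is entire and decreases rapidly, with all derivatives, in the region $\operatorname{Im}z_a^\pm\ge0$. On the support of $g_+$ we have $n_\pm\cdot\xi_a\ge0$, so $\operatorname{Im}\lambda\ge0$ keeps us in that region. A tempered distribution supported in a product of closed lightcones is bounded by finitely many Schwartz seminorms taken over that set. This gives holomorphy, continuity up to real $\lambda\ne0$, and the polynomial bound. The argument for $g_-$ is the same.

Suppose in addition that $g_+=g_-$ in the wedge region, for $y$ in some open set. The two functions then join into one holomorphic function on $\mathbb C\setminus\{0\}$. By (3.2) it is a Laurent polynomial of degree at most $N$. If $\kappa$ is the generator $\lambda\partial_\lambda$ of the boost, we obtain
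$$p_N(\kappa)\,g_+=0,\qquad p_N(\kappa)=\prod_{h=-N}^N(\kappa-h).\tag{3.3}$$
The operator $\kappa$ preserves the support in $\xi_a$, so (U) extends (3.3) from the wedge region to all $k_a$. The equation holds for every choice of $u$ and $e$. As we show in Appendix B, this bounds the spin in the channel $X$:
$$g_+=g_-\text{ in every wedge region}\quad\Longrightarrow\quad\mathcal P_X\,g_+=0\text{ for all }k_a.\tag{3.4}$$

### 3.2 Two Identities

We now find suitable $g_\pm$. Let $i\notin X$ have spacelike momentum, and work in the wedge region. Introduce commuting variables with $\epsilon_a^2=0$, and set
$$S=\sum_{Y\subseteq X'}T(Y)\prod_{a\in Y}\epsilon_a.$$
Define $S_i$, $S_m$ and $S_{im}$ in the same way, with $T(iY)$, $T(mY)$ and $T(imY)$ in place of $T(Y)$. By (2.3), the products $R(m;iX')$ and $A(m;iX')$ are the top coefficients of
$$S^{-1}S_{im}-S^{-1}S_iS^{-1}S_m\qquad\text{and}\qquad S_{im}S^{-1}-S_mS^{-1}S_iS^{-1}.\tag{3.5}$$

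The spectrum condition gives $S^{-1}|0\rangle=|0\rangle$ and $S_m|0\rangle=\phi_i|0\rangle=0$. On the vacuum, the two series therefore reduce to $S^{-1}S_{im}$ and $S_{im}-S_mS^{-1}S_i$. Their top coefficients give our first identity:
$$\begin{aligned}T(iX)|0\rangle&=R(m;iX')|0\rangle+\sum_{m\in Z\subsetneq X}O_{X,Z}\,T(iZ)|0\rangle\\&=A(m;iX')|0\rangle+\sum_{\emptyset\ne Z\subseteq X'}O_{X,Z}\,T(iZ)|0\rangle,\end{aligned}\tag{3.6}$$
where
$$O_{X,Z}=\begin{cases}-T^{-1}(X\setminus Z),&m\in Z,\\ A(m;X'\setminus Z),&m\notin Z.\end{cases}$$
This holds with any product of the remaining operators on the left.

The key point is that each term in the sums is fixed by a smaller cut. Take $L'\in\mathcal L((iX)^c)$. By (c), $O_{X,Z}$ is a sum of products $L_1\cdots L_p$, where each factor belongs to $\mathcal L(J)$ for some $J\subseteq X$. Each factor carries spacelike momentum, so it annihilates the left vacuum. We also have $T(iZ)|0\rangle=A(i;Z)|0\rangle$. Therefore
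$$\langle L'L_1\cdots L_p\,T(iZ)\rangle=\big\langle[\cdots[[L',L_1],L_2],\dots,L_p]\;A(i;Z)\big\rangle.\tag{3.7}$$
By (b), the nested commutator lies in $\mathcal L((iZ)^c)$. By (2.6), the right-hand side is determined by the cut in the channel $iZ$.

For the second identity, let $B=\{3,\dots,n\}$. Use (3.5) with $m=2$, $i=1$, and sources $\epsilon_a$ for $a\in B$. If $k_1$, $k_2$ and all partial sums within $B$ are spacelike, then $S^{-1}$ acts trivially on both vacua, and
$$\begin{aligned}\langle T([n])\rangle&=\langle R(2;1B)\rangle+\sum_{\emptyset\ne Z\subsetneq B}\langle T(1Z)\,R(2;B\setminus Z)\rangle\\&=\langle A(2;1B)\rangle+\sum_{\emptyset\ne Z\subsetneq B}\langle A(2;B\setminus Z)\,T(1Z)\rangle.\end{aligned}\tag{3.8}$$
Here $T(1Z)$ can be replaced by $R(1;Z)$ in the first line and by $A(1;Z)$ in the second. Each term in the sums is thus determined by the cut in the channel $1Z$.

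### 3.3 Reduction to $n-2$ Cuts

The two identities give two rules.

> **Rule 1.** Let $i\notin X$ and $2\le|X|\le n-3$. Suppose the cuts in the channels $iZ$ vanish for all proper nonempty $Z\subset X$. Then, after applying a filter $\mathcal P_X$, the cut in the channel $iX$ also vanishes.

To prove this, take $L'=R_{s'}((iX)^c)$ and set
$$g_+=\langle L'R(m;iX')\rangle,\qquad g_-=\langle L'A(m;iX')\rangle.$$
These have the supports required in Section 3.1. By (3.6), (3.7) and (2.6), they agree in every wedge region when $k_i$ and $k_X$ are spacelike. Equation (3.4) then gives $\mathcal P_Xg_+=0$ whenever $k_i$ and $k_X$ are spacelike. This includes all of $\mathcal K_{iX}$, where $g_+$ is the cut up to a sign, by (2.5). The other direction of energy flow follows by applying the same argument to the reflected system (2.4).

> **Rule 2.** If the cuts vanish in all channels that separate 1 from 2, then $\mathcal P_{12}F=0$.

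Here we boost the cluster $\{1,2\}$ with $m=2$, and take $g_+=\langle R(2;1B)\rangle$ and $g_-=\langle A(2;1B)\rangle$. They agree by (3.8), so (3.4) applies. At totally spacelike momenta, $g_+=F$.

Now take two systems with the same cuts in the channels (1.3), and consider their difference. List the sets $X\subsetneq B$ with $|X|\ge2$ as $X_1,\dots,X_q$, in order of non-decreasing size. We apply Rule 1, with $i=1$, to each in turn. Its hypothesis holds at every step, because the smaller cuts have already been removed and filters preserve vanishing cuts. At the end no cut separates 1 from 2, and Rule 2 gives
$$\mathcal P_{12}\,\mathcal P_{X_q}\cdots\mathcal P_{X_1}\,\big(F^{(1)}-F^{(2)}\big)=0.\tag{3.9}$$
This proves the first result.

### 3.4 Reconstruction Formula

The same identities give a constructive procedure. For $N$ as in (3.2), define
$$H^\pm_{X,N}\,g=\pm\frac{(2N+1)!}{2\pi i}\int_{-\infty}^\infty\frac{d\lambda\;\lambda^N\,g(\lambda)}{(\lambda-1\mp i0)^{2N+2}}.$$
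The integrals converge at zero and at infinity. Their sum is $\partial_\lambda^{2N+1}(\lambda^Ng)|_{\lambda=1}$, which equals $p_N(\kappa)g$. Closing the contour gives $H^+_{X,N}g_-=H^-_{X,N}g_+=0$.

We apply $H^-$ to the first line of (3.6) and $H^+$ to the second, and add the results:
$$p_N(\kappa)\,T(iX)|0\rangle=\sum_{\emptyset\ne Z\subsetneq X}H^{\sigma(X,Z)}_{X,N}\;O_{X,Z}\,T(iZ)|0\rangle.\tag{3.10}$$
The sign $\sigma(X,Z)$ is $-$ if $m\in Z$, and $+$ otherwise. This is the dispersion relation for cuts, and it holds in every system. It fixes the cut $iX$ from smaller cuts up to a Laurent polynomial in $\lambda$, whose coefficients are the usual subtraction functions.

We call a system *superbounded* if the smeared words entering (3.6) and (3.8), with spacelike external momenta, fall off on the real axis as $(|\lambda|+|\lambda|^{-1})^{-\delta}$ for some $\delta>0$. This is a condition on each cluster that we boost, so it is stronger than decay in a single Regge limit. By the Phragmén–Lindelöf theorem, $g_\pm$ then decay throughout their half-planes. The same derivation gives
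$$T(iX)|0\rangle=\sum_{\emptyset\ne Z\subsetneq X}H_X^{\sigma(X,Z)}\,O_{X,Z}\,T(iZ)|0\rangle,\qquad H_X^\pm g=\pm\frac1{2\pi i}\int_{-\infty}^\infty\frac{d\lambda\;g(\lambda)}{\lambda-1\mp i0}.\tag{3.11}$$

To iterate, we need momenta that lie in a wedge region for every $X\subseteq B$ at once. We set $m=\max X$ and take
$$k_a=\rho^a\,(0,\cos\theta_a,\sin\theta_a,0,\dots,0),\qquad 0<\theta_3<\dots<\theta_n<\frac\pi2.$$
For large $\rho$, the angle $\theta_X$ of $k_X$ is close to $\theta_m$. Choose $u=(1,0,\dots,0)$ and $e=(0,\sin\theta_X,-\cos\theta_X,0,\dots,0)$. Then $k_a^\pm=\frac12\rho^a\sin(\theta_X-\theta_a)>0$ for all $a\in X'$. We take $k_1$ to be a generic spatial vector in the wedge region of $\{1,2\}$.

These conditions persist on an open set $\mathcal U$ of totally spacelike momenta. They also persist for a subcluster when a larger cluster is boosted, since the subcluster moves rigidly. We carry its vectors $u$ and $e$ along with it, reversing $u$ when necessary to keep it future-directed.

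Applying $H^\pm_{12}$ to (3.8) gives a formula of the type found in [6], with $2^{n-2}-2$ channels. Inserting (3.11) repeatedly, we find on $\mathcal U$ that
$$\boxed{F=\sum_{B\supsetneq Z_1\supsetneq\dots\supsetneq Z_r=\{j\}}H^+_{12}\,H^{\sigma_1}_{Z_1}\cdots H^{\sigma_{r-1}}_{Z_{r-1}}\,\big\langle A(2;B\setminus Z_1)\,O_{Z_1,Z_2}\cdots O_{Z_{r-1},Z_r}\,T(1j)\big\rangle+\text{mirror}}\tag{3.12}$$
The sum runs over all chains that end in a single element, and $\sigma_l=\sigma(Z_l,Z_{l+1})$. The integrals are performed from right to left. The mirror term is $H_{12}^-$ applied to the sum in the first line of (3.8), expanded by the same recursion in the reflected system (2.4).

Each term contains at most $n-3$ integrals. The operators in each factor $O$ have moved rigidly, so their partial sums remain spacelike and (3.7) applies. Every integrand is therefore a sum of terms $\langle L\,R(1;j)\rangle$ with $L\in\mathcal L(\{1,j\}^c)$, or their mirror images. These are analytic continuations of the $n-2$ cuts (1.3). By Section 2.2, the values of $F$ on $\mathcal U$ determine it everywhere.

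## 4 Minimal Sets of Cuts

We now construct conformal correlators that have few cuts but are not low-spin terms.

### 4.1 Correlators from Graphs

Let $G$ be a connected simple graph on $[n]$. To each edge $e$ assign an independent generalized free field $\chi_e$ of irrational dimension $\Delta>(d-2)/2$, and set $\phi_i=\prod_{e\ni i}\chi_e$. These are primary operators in the boundary theory of free fields in AdS. At spacelike separation,
$$\langle\phi_1\cdots\phi_n\rangle=\prod_ef_e^{-\Delta},\qquad f_{ij}=(x_i-x_j)^2.\tag{4.1}$$
A word is obtained by using the time-ordered propagator for edges within a block $I_l$, and the Wightman propagator for edges between blocks.

We define these products by continuation in $\Delta$. For $\operatorname{Re}\Delta<0$ they are continuous and polynomially bounded. Causality then holds edge by edge. The spectrum condition holds because only Wightman propagators connect a tail to the remaining points.

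On each region where the signs of the $f_e$ and of the time differences are fixed, a word equals $|\prod_ef_e|^{-\Delta}$ times an integer power of $e^{i\pi\Delta}$. A complex power of a polynomial, restricted to such a region, continues meromorphically as a tempered distribution with poles only at rational exponents [15]. We thus obtain a system for irrational $\Delta$. We call its time-ordered function $F_G$.

Suppose the subgraph induced on $I$ is disconnected. Then $T(I)=T(J)T(J')$ for a proper splitting of $I$, and the spectrum condition makes (2.5) vanish on $\mathcal K_I$. The same holds for $I^c$. Therefore
$$\text{the cut }I|I^c\text{ vanishes unless both sides induce connected subgraphs.}\tag{4.2}$$
We need two graphs: the $n$-gon, and for $n=5$ the complete bipartite graph $K_{2,3}$.

### 4.2 Unbounded Spin

For these graphs we show that $F_G$ is not a low-spin term. In fact it is not even a finite sum of low-spin terms, on any open set of totally spacelike momenta.

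We view the filters as differential operators in position space. Up to a constant, the principal symbol of $\mathcal P_X$ is a power of
$$w_X(x,\zeta)=\Big(\zeta_X\wedge\sum_{a\in X}x_a\wedge\zeta_a\Big)^2.\tag{4.3}$$
If $F_G$ were a low-spin term, it would be annihilated by an operator $Q$ with polynomial coefficients whose principal symbol is a product of the $w_X$.

The same is true for a finite sum of low-spin terms. The characteristic variety of a sum lies in the union of the characteristic varieties of its terms [16]. The Nullstellensatz then supplies an annihilator whose principal symbol is a power of $\prod_Xw_X$. It remains to exclude such a $Q$.

**Reduction to position space.** By (U), $Q$ annihilates every $\langle R_s([n])\rangle$. By (b), it also annihilates every nested commutator. Label the vertices so that each $j\ge2$ has $b_j\ge1$ neighbors with smaller labels. Take all points timelike separated, with $x_1^0>\dots>x_n^0$. Each Wightman propagator then has the phase $e^{\mp i\pi\Delta}$, and
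$$\langle[\cdots[[\phi_1,\phi_2],\phi_3],\dots,\phi_n]\rangle=\prod_{j=2}^n\big(-2i\sin\pi b_j\Delta\big)\prod_e|f_e|^{-\Delta}.\tag{4.4}$$
The prefactor is nonzero because $\Delta$ is irrational. Hence $Q\prod_ef_e^{-\Delta}=0$. This identity is algebraic, so it also holds at complex positions.

**The leading singularity.** In Appendix C we construct a configuration $x^*$, inside a nondegenerate subspace $\mathbb C^3\subseteq\mathbb C^d$, with three properties:

1. every edge is null;
2. the differentials $df_e$ are linearly independent;
3. the endpoints of any two disjoint edges are not coplanar.

Near $x^*$ we can use the $f_e$ as part of a coordinate system. Let $r$ be the order of $Q$, and let $c_\beta$ be the coefficient of $\prod_e\partial_{f_e}^{\beta_e}$ in $Q$. Scaling all the $f_e$ to zero together, the most singular part of our identity is
$$\sum_{|\beta|=r}c_\beta(x^*)\prod_e(-1)^{\beta_e}(\Delta)_{\beta_e}\,f_e^{-\Delta-\beta_e}=0.$$
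The Pochhammer symbols are nonzero, so each of these coefficients vanishes. Equivalently, the principal symbol of $Q$ vanishes at $(x^*,\zeta)$ for every $\zeta=\sum_e\alpha_e\,df_e$.

**The contradiction.** For either graph, every channel $X|X^c$ is crossed by two disjoint edges. For the polygon, we take the two crossing edges if $X$ is an interval, and otherwise the first and third crossing edges in cyclic order. For $K_{2,3}$ with parts $\{1,2\}$ and $\{3,4,5\}$, the edges $14$ and $23$ cross each of the representative channels $\{1,2\}$, $\{1,3\}$ and $\{3,4\}$.

Call these edges $ab$ and $a'b'$, with $a,a'\in X$, and set all other $\alpha_e$ to zero. The three-form in (4.3) becomes
$$4\,\alpha_{ab}\,\alpha_{a'b'}\;(x_a-x_{a'})\wedge(x_a-x_b)\wedge(x_{a'}-x_{b'}).\tag{4.5}$$
By the third property, this is a nonzero multiple of the volume form of $\mathbb C^3$, so its square is nonzero. Each $w_X$ is therefore a nonzero polynomial in the $\alpha_e$, and so is any product of them. This contradicts the vanishing of the principal symbol.

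### 4.3 Lower Bound

By (4.2), the polygon has cuts only in channels that are intervals of its cyclic order. If a set $\mathcal C$ of channels contains none of these, it cannot distinguish the polygon from zero. Section 4.2 then shows that $\mathcal C$ is not sufficient. The second result thus follows from a combinatorial statement:

> For any set $\mathcal C$ of at most $n-3$ channels, there is a cyclic order in which no member of $\mathcal C$ is an interval.

When every channel is a pair, this is Ore's theorem that $K_n$ remains Hamiltonian after deleting $n-3$ edges [17]. We prove the general case by induction. For $n=4$, the order $1,3,2,4$ avoids $12|34$. Now let $n\ge5$, with $\mathcal C$ nonempty.

Suppose first that $\mathcal C$ contains no pair, so that $n\ge6$. A side of size $r$ is an interval of a random cyclic order with probability $n/\binom nr\le n/\binom n3$. The expected number of intervals in $\mathcal C$ is at most
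$$\frac{6(n-3)}{(n-1)(n-2)}<1,$$
so some order has none.

Otherwise, the pairs in $\mathcal C$ form a graph. Choose a vertex $v$ of smallest positive degree $t$. At least $t+1$ vertices have degree at least $t$, so
$$2t-1\le\tfrac12t(t+1)\le n-3.$$
Delete $v$, and discard the $t$ pairs containing it. The remaining channels restrict to at most $n-4$ channels on $n-1$ points. By induction, some cyclic order avoids them, and inserting $v$ cannot turn any of them into an interval. This order has $n-1$ gaps, of which at most $2t\le n-2$ are next to a neighbor of $v$. We insert $v$ in one of the other gaps, which completes the induction.

### 4.4 Five-Point Functions

At five points each channel has the form $cd|iab$. The three neighbors of the vertex $\{c,d\}$ in the Petersen graph are $\{i,a\}$, $\{i,b\}$ and $\{a,b\}$. Any two of them share an operator, which we may call $i$. Rule 1 therefore says that if two neighbors of a vertex have vanishing cuts, a filter removes the cut at that vertex.

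Suppose that deleting $\mathcal C$ leaves a forest. A nonempty forest has a vertex of degree at most one, and Rule 1 removes its cut. What remains is again a forest, so we can continue until all ten cuts vanish. Rule 2 then shows that $\mathcal C$ is sufficient.

Conversely, suppose that a cycle remains, and take a shortest one, of length $\ell$. It has no chords, so $\ell$ edges join it to the other $10-\ell$ vertices. This gives $\ell\le3(10-\ell)$, or $\ell\le7$. If $\ell=7$, some outside vertex has three neighbors on the cycle. That would create a cycle of length at most four, which the Petersen graph does not have. So $\ell$ is five or six.

The Petersen graph has twelve 5-cycles and ten 6-cycles:

* The 5-cycles are the sets of adjacent pairs in the twelve cyclic orders. Each contains all the nonzero cuts of a pentagon.
* The 6-cycles are the sets $\{ia,ja:\ a\ne i,j\}$. By (4.2), each contains all the nonzero cuts of the graph $K_{2,3}$ with smaller part $\{i,j\}$.

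In both cases Section 4.2 shows that $\mathcal C$ is not sufficient. This proves the classification.

Finally, consider sets of three channels. If two of them are adjacent, at least seven edges remain on seven vertices, so there is a cycle. Otherwise the three pairs intersect pairwise, and they form a star or a triangle. The twenty stars are sufficient by Section 3.3. The triangle $\{34,35,45\}$ is not, since it misses the 6-cycle with $\{i,j\}=\{1,2\}$. This triangle does detect every pentagon, so its failure cannot be seen from the polygons alone.

## 5 Application to Witten Diagrams

For a five-point Witten diagram, the new step is (3.11) with $X=\{3,4\}$ and $m=4$:
$$T(134)|0\rangle=H^+_{34}\,\phi_4\,T(13)|0\rangle+H^-_{34}\,\phi_3\,T(14)|0\rangle.\tag{5.1}$$
It expresses the $25|134$ cut through the $13$ and $14$ cuts. We check it on the integrand of the AdS pentagon with cyclic order $5,3,1,4,2$.

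Let the two cut lines carry future timelike momenta $p$ and $p'$, attached to the vertices of operators 3 and 4. For an internal field of dimension $d/2+\nu$, the time-ordered and Wightman bulk propagators are [5]
$$G^{F,+}(q;z,z')=(zz')^{d/2}\int_0^\infty d\mu\,\mu\,J_\nu(\mu z)J_\nu(\mu z')\,\Delta^{F,+}_\mu(q),$$
$$\Delta^F_\mu(q)=\frac{-i}{q^2+\mu^2-i0},\qquad\Delta^+_\mu(q)=2\pi\theta(q^0)\,\delta(q^2+\mu^2).$$
The bulk-to-boundary propagators depend only on $z$ and the $k_i^2$, which the boost preserves. At fixed $p$, $p'$, radial positions and spectral parameters, (5.1) therefore predicts
$$\Delta^F_\mu(p-k_3)\Delta^F_{\mu'}(p'-k_4)=H^+_{34}\big[\Delta^F_\mu(p-k_3)\Delta^+_{\mu'}(p'-k_4)\big]+H^-_{34}\big[\Delta^+_\mu(p-k_3)\Delta^F_{\mu'}(p'-k_4)\big].\tag{5.2}$$

Since $k_3^\pm=-k_4^\pm>0$, the two denominators have the form
$$D_3(\lambda)=c+\alpha\lambda-\frac\beta\lambda,\qquad D_4(\lambda)=c'-\alpha'\lambda+\frac{\beta'}\lambda,$$
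with $\alpha,\beta,\alpha',\beta'>0$. Each has two real zeros, and $D_3'>0>D_4'$ on the real axis. At these zeros the $\theta$-functions equal one. For instance, $p-k_3\in V_-$ would make $k_3$ timelike.

For generic momenta, the right-hand side of (5.2) evaluates to
$$-\sum_{D_4(\lambda_r)=0}\frac1{D_3(\lambda_r)D_4'(\lambda_r)(1-\lambda_r)}\;-\sum_{D_3(\lambda_r)=0}\frac1{D_3'(\lambda_r)D_4(\lambda_r)(1-\lambda_r)}.\tag{5.3}$$
The function $-1/(D_3D_4)$ is regular at $\lambda=0$ and vanishes at infinity. Equation (5.3) is its partial-fraction expansion at $\lambda=1$, so it equals the left-hand side of (5.2).

The $i0$ prescriptions also agree. The operator $H^+$ approaches the zeros of $D_4$ from above, and $H^-$ approaches the zeros of $D_3$ from below. In both cases this gives $D\to D-i0$.

## 6 Conclusion

### 6.1 Discussion

We have shown that $n-2$ cuts are necessary and sufficient to determine an $n$-point function up to low-spin terms. This answers the question raised in [5] at every multiplicity. For identical operators the channels (1.3) are related by permutations, so a single cut is enough.

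For holographic theories, the cutting rules need only be applied with two external operators on one side, at any loop order. The multi-operator cuts that enter the correlator then follow from (3.10), up to subtractions. This freedom is unavoidable. For example, the five-point tree diagram with exchanges in the channels $23$ and $45$ has none of the cuts (1.3).

The proof of sufficiency did not use conformal symmetry, or even Lorentz invariance of the words. It therefore applies to massive theories, and component by component to bosonic operators with spin. The lower bound shows that conformal symmetry does not reduce the number of cuts.

### 6.2 Future work

Our lower bound concerns reconstruction modulo low-spin terms. We have not shown that the counterexamples are superbounded, so we do not claim that $n-2$ is also minimal within that smaller class. It would be useful to know which CFT correlators are superbounded, and to bound the integer $N$ in (3.10) in terms of the external dimensions.

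For $n\ge6$ we have found the minimal size of a sufficient set, but we have not classified all such sets. Rules 1 and 2 give a sufficient condition, and the graph correlators give a necessary one. We do not know whether they can be made to meet beyond five points.

Finally, (3.12) reconstructs the correlator rather than its OPE data. Its input involves only the $\phi_1\times\phi_j$ OPEs and $(n-1)$-point matrix elements of the exchanged operators. Projecting it onto conformal partial waves may lead to a higher-point inversion formula.

## A Generalized Retarded Products

Here we prove the facts (a)–(c), which go back to [7, 8].

**Support.** Let $I=J\sqcup J'$, with every point of $J$ strictly later than every point of $J'$ in some frame. We claim that $R_s(I)=0$ if $s_J<0$.

By causality, each factor in (2.2) splits as $T(I_l\cap J)\,T(I_l\cap J')$. We obtain products whose blocks each lie entirely in $J$ or entirely in $J'$. Fix one such product. Call a gap between adjacent blocks *mergeable* if it has a $J$-block on its left and a $J'$-block on its right. The terms of (2.2) that give this product arise by closing some of the mergeable gaps. Each closure flips the sign, and every gap left open must have a tail of positive weight.

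If a mergeable gap has a positive tail, the terms cancel in pairs. If any other gap has a negative tail, there are no terms. In the remaining case, the mergeable gaps have negative tails and all other gaps have positive tails. The weight of a maximal run of $J$-blocks is the tail weight at its left end minus the tail weight at its right end, where the two ends of the product count as zero. This difference is positive. Hence $s_J>0$, which proves the claim.

On the support of $R_s(I)$, every set $\{i:x_i^0>\tau\}$ therefore has non-negative weight. Integrating over $\tau$ gives $\sum_is_ix_i^0\ge0$ in every frame, so
$$\sum_{i\in I}s_ix_i\in V_+.\tag{A.1}$$
The product $R_s$ depends only on the signs of the $s_J$, so (A.1) holds for an open set of weights. The resulting cone of relative positions contains no line. For $R(m;Z)$ and $A(m;Z)$, we send all but one of the weights $s_a$, $a\in Z$, to zero and obtain the cones stated in (a).

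**Commutators.** Take weights $s'$ on $J$ and $s''$ on $J'$, and rescale $s''$ generically. The only vanishing proper partial sums of $(s',s'')$ are then those over $J$ and $J'$. Perturb these weights to $s_\pm$, so that the weight of $J$ has sign $\pm$. The two sums (2.2) differ only in terms with tail $J$ or $J'$, and these terms factorize. This gives Ruelle's identity,
$$R_{s_+}(J\cup J')-R_{s_-}(J\cup J')=[R_{s'}(J),R_{s''}(J')],\tag{A.2}$$
which proves (b).

Fact (c) follows by induction on $|I|$, since $T(I)-R_s(I)$ is a sum of products of smaller time-ordered products.

## B From Boosts to Bounded Spin

We derive (3.4) from (3.3). Choose a local orthonormal frame for the space orthogonal to $k_X$. In this frame the operators $W_X$ define an action of $\mathfrak g=\mathfrak{so}(1,d-2)$ at fixed $y$. Equation (3.3) holds for every unit boost generator $\kappa\in\mathfrak g$, with the same $N$.

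The span of the elements $p_N(\kappa)$ is invariant under the adjoint action. The left ideal $\mathcal I$ that they generate in the complex enveloping algebra $U(\mathfrak g)$ is therefore two-sided, and it annihilates $g_+$. The unit boosts span $\mathfrak g$, so we can choose a basis among them. Each basis element obeys a polynomial equation modulo $\mathcal I$. By the Poincaré–Birkhoff–Witt theorem, $U(\mathfrak g)/\mathcal I$ is finite-dimensional.

This quotient is a direct sum of irreducible representations. For $d\ge4$ this follows from semisimplicity, and for $d=3$ from the fact that $p_N$ has distinct roots. The eigenvalues of $\kappa$ are integers of modulus at most $N$, so only tensor representations with $|\ell_1|\le N$ occur. Their Casimirs are non-negative integers, bounded by some $c_{\max}$. The corresponding polynomial in the Casimir lies in $\mathcal I$, and hence $\mathcal P_Xg_+=0$.

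## C Null Configurations

We construct the configuration $x^*$ of Section 4.2 using two facts about $\mathbb C^3$. A lightcone is an irreducible quadric, so it is not contained in a finite union of planes and other lightcones. The lightcones of two non-null separated points meet in a smooth conic. This conic spans their bisecting plane, which contains neither point.

For the polygon, choose $x_1,\dots,x_{n-1}$ successively, each on the lightcone of its predecessor. By the first fact, we can arrange that no three are collinear, no four are coplanar, and $(x_1-x_{n-1})^2\ne0$. We then place $x_n$ on the conic defined by $x_1$ and $x_{n-1}$. An edge at $x_n$ ends at $x_1$ or $x_{n-1}$, so each plane that $x_n$ must avoid contains one of these two points. Such a plane differs from the bisecting plane, and it meets the conic in finitely many points. A generic $x_n$ avoids them all.

For $K_{2,3}$, take $x_1$ and $x_2$ non-null separated. Choose $x_3,x_4,x_5$ successively on their conic, each avoiding the planes through $x_1$, $x_2$ and an earlier choice. Any two disjoint edges have endpoints $x_1$, $x_2$ and two of these three points, so the endpoints are not coplanar.

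Finally, suppose that $\sum_e\alpha_e\,df_e=0$. At a vertex of degree two the incident edges are not parallel, since otherwise some pair of disjoint edges would be coplanar. Both of their coefficients must then vanish. Every edge of either graph has an endpoint of degree two, so the $df_e$ are independent.

## References

[1] S. Caron-Huot, *Analyticity in Spin in Conformal Theories*, arXiv:1703.00278.

[2] D. Carmi and S. Caron-Huot, *A Conformal Dispersion Relation: Correlations from Absorption*, arXiv:1910.12123.

[3] M. Ferragatta and B. C. van Rees, *The doubly conformal dispersion relation*, arXiv:2609.20924.

[4] A. M. Polyakov, *Nonhamiltonian approach to conformal quantum field theory*, Zh. Eksp. Teor. Fiz. **66** (1974) 23.

[5] D. Meltzer and A. Sivaramakrishnan, *CFT Unitarity and the AdS Cutkosky Rules*, arXiv:2008.11730.

[6] D. Meltzer, *Dispersion Formulas in QFTs, CFTs, and Holography*, arXiv:2103.15839.

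[7] O. Steinmann, Helv. Phys. Acta **33** (1960) 257 and 347; D. Ruelle, Nuovo Cim. **19** (1961) 356; H. Araki, J. Math. Phys. **2** (1961) 163.

[8] H. Epstein and V. Glaser, *The role of locality in perturbation theory*, Ann. Inst. H. Poincaré A **19** (1973) 211; H. Epstein, V. Glaser and R. Stora, *General properties of the n-point functions in local quantum field theory*, in *Structural Analysis of Collision Amplitudes*, North-Holland, 1976.

[9] J. Bros, H. Epstein and V. Glaser, Commun. Math. Phys. **1** (1965) 240; J. J. Bisognano and E. H. Wichmann, J. Math. Phys. **16** (1975) 985.

[10] H. P. Stapp and A. R. White, *Asymptotic dispersion relation for the six-particle amplitude*, Phys. Rev. D **26** (1982) 2145.

[11] S. Bloch and D. Kreimer, *Cutkosky Rules and Outer Space*, arXiv:1512.01705.

[12] S. Das, D. Karan, B. Khatun and N. Kundu, *Reconstructing cosmological correlators via dispersion: from cutting to dressing rules*, arXiv:2602.05546; C. Chowdhury, S. Jazayeri, A. Lipstein, J. Marshall, J. Mei and I. Sachs, *Cosmological Correlator Discontinuities from Scattering Amplitudes*, arXiv:2602.03841.

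[13] R. F. Streater and A. S. Wightman, *PCT, Spin and Statistics, and All That*, Chapter 2.

[14] D. Simmons-Duffin, *The Lightcone Bootstrap and the Spectrum of the 3d Ising CFT*, arXiv:1612.08471.

[15] I. N. Bernstein and S. I. Gelfand, Funct. Anal. Appl. **3** (1969) 68; M. F. Atiyah, *Resolution of singularities and division of distributions*, Commun. Pure Appl. Math. **23** (1970) 145.

[16] R. Hotta, K. Takeuchi and T. Tanisaki, *D-Modules, Perverse Sheaves, and Representation Theory*, Birkhäuser, 2008, Chapter 2.

[17] O. Ore, *Arc coverings of graphs*, Ann. Mat. Pura Appl. **55** (1961) 315.
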